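# Efficient Nonparametric Estimation of Absolute Fold-Differences under Arbitrary Sample Scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequencing and other compositional assays report the levels of $J$ categories only up to an unknown factor in each sample. Existing nonparametric theory for ratios of category means needs this factor to be independent of the true levels, which generally fails when the assay fixes the total. We leave the factor unrestricted and determine how much is lost by not observing it. We assume that an unknown majority of categories is stable: their covariance matrix has largest eigenvalue at most $\lambda$, and their association with the exposure and the category of interest is at most $\kappa$. From $n$ samples, we construct a polynomial-time estimator of the uncentered log-fold difference. Its distance from the efficient expansion available when the scale is observed has order

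$$(n\log n)^{-1/2}+\lambda/J+\min\{\kappa,(\lambda/J)^{1/2}\},$$

and no estimator improves any of the three terms. Thus relative data are, to first order, as informative as absolute data exactly when the last two terms are $o(n^{-1/2})$. The result holds simultaneously over polynomially many categories, allows nearly half of them to change, and covers sparse multinomial counts. It extends to covariate adjustment under the usual rates for nuisance estimation.

## 1. Introduction

Microbiome surveys and gene expression studies aim to compare the absolute level of each category between two populations. The assay, however, multiplies all the levels in a sample by an unknown factor. Measuring that factor takes additional experiments, so a basic question is when the comparison can be made without it, and at what cost.

Hopkins et al. (2025) gave a nonparametric formulation of this question, with ratios of means as the target. They identified these ratios and estimated them efficiently, assuming that the sample factor is conditionally independent of the true levels. They also required either that the factor is independent of the exposure or that the parameter is centered across categories.

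The conditional independence is a serious restriction. A sequencer allots a number of reads to each sample, so the factor is inversely proportional to the total of the true levels. For example, let $A$ be a fair binary exposure and $\varepsilon$ an independent fair sign. Let the true levels be $V_1=(J-1)(1+A\varepsilon/2)$ and $V_k=1$ for $k\ge2$. No mean depends on $A$. Yet if we observe proportions, the log-ratio of means for category 1, centered at any other category or at the median, is $\log(7/8)$.

We make no assumption on the sample factor. Instead we formalize the premise behind normalization methods, that most categories are stable. We obtain sharp bounds on identification (Result 2), an estimator that matches an oracle observing the scale (Theorem 1), and a lower bound matching every term of its error (Theorem 2). The non-stable categories may have effects of any size relative to the noise, and may be arbitrarily dependent.

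The estimator has two parts. First, we treat the categories as data points, so that normalization becomes robust estimation of a high-dimensional mean. This leaves a bias that can exceed the standard error. Second, we show that every stable category provides a noisy estimate of this same bias. Their ordinary median is not accurate enough, because a constant fraction of the categories can shift it by order $n^{-1/2}$. We therefore remove the noise from their distribution before taking its median.

Reference-based normalization has a long history (Anders & Huber, 2010; Brill et al., 2022). Wang (2023) showed that a majority of references is necessary and developed tests for hypotheses on expected proportions. Zhou et al. (2022) proved false discovery rate control for a mode correction in a linear model for log abundances, and Clausen et al. (2024) estimated centered parameters under a log-linear mean. Nixon et al. (2022) emphasized partial identification, and Gu et al. (2025) proved consistency of a mode-based scale model as depth and $J$ diverge. Wang et al. (2017) obtained oracle efficiency in a Gaussian factor model with sparse effects. To our knowledge, neither oracle efficiency nor a matching lower bound was known for absolute means under unrestricted scaling.

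We borrow several tools. The spectral filter is from Diakonikolas et al. (2017) and Steinhardt et al. (2018), and Zhu et al. (2022) analyzed it up to breakdown point one half. Fourier estimation of a null location, its logarithmic gain, and the associated lower-bound construction come from the Gaussian sequence model (Cai & Jin, 2010; Kotekal & Gao, 2024). We replace Gaussian deconvolution with a product of the kind used by McLeish (1974).

Section 2 gives the model and identification results. Section 3 gives the estimator and its optimality, and Section 4 discusses limitations. All proofs are in the Supporting Information, which follows Section 4.

## 2. Data and parameters

### 2.1 Parameter definition

Let $V\in\mathbb R_{\ge0}^J$ be the true levels, $A\in\{0,1\}$ the exposure, and $X$ the covariates. Let $Z$ be a prespecified function of $X$ recording whatever may affect all categories, such as batch or site. Our target for category $j$ is

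$$\Psi_j=\mathbb E\left[\log\frac{\mathbb E\{\mathbb E(V_j\mid A=1,X)\mid Z\}}{\mathbb E\{\mathbb E(V_j\mid A=0,X)\mid Z\}}\right].$$

Without covariates this is the unadjusted parameter $\Psi^{(1)}_j$ of Hopkins et al. (2025). With constant $Z$ it is their adjusted parameter $\Psi_j^{(2)}$. With $Z=X$ it is their $\Psi_j^{(3)}$, whose estimation they left open. No centering is applied.

### 2.2 Observed and latent variables

We observe $n$ independent copies of $(W,A,X)$, with $W\in\mathbb R^J_{\ge0}$.

**Assumption 1.** $W=SY$ for a scalar $S>0$ and a latent $Y\in\mathbb R^J_{\ge 0}$ such that $\mathbb E(Y_j\mid A,X)=e_j(Z)\,\mathbb E(V_j\mid A,X)$ for some unknown $e_j(Z)>0$.

Here $Y$ is the noisy, unequally detected measurement we would have if the scale were known. The factor $S$ may depend on all other variables in any way, and detection may vary by batch.

We fix $j$ and write

$$m_k(Z)=\mathbb E(Y_k\mid Z)>0,\qquad y_k=Y_k/m_k(Z),\qquad \xi_k=y_k-1,\qquad T=\textstyle\sum_kY_k,$$

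$$\pi_a(X)=\mathbb P(A=a\mid X),\qquad \mu_a(X)=\mathbb E(Y_j\mid A=a,X),\qquad \nu_a(Z)=\mathbb E\{\mu_a(X)\mid Z\}.$$

Assumption 1 gives $\Psi_j=\mathbb E\log(\nu_1/\nu_0)$.

### 2.3 Identifiability assumptions

Fix $0<\delta<1/2$ and $M>1$. Let $1\le\lambda\le J$ and $\kappa\ge0$, both of which may vary with $n$.

**Assumption 2.** There is a set $R$ of at least $(1/2+\delta)J$ categories such that

(a) $\mathbb E\{(1+y_j)^2(\sum_{k\in R}\alpha_k\xi_k)^2\mid Z\}\le\lambda\sum_{k\in R}\alpha_k^2$ for all real coefficients $\alpha_k$;

(b) $\mathbb E\,|\mathbb E(y_j\xi_k\mid A,X)|\le\kappa$ for all $k\in R$.

The set $R$ is unknown and may depend on $j$. Part (a) bounds the largest eigenvalue of a weighted covariance matrix. Part (b) holds with $\kappa=0$ if each category in $R$ has a mean depending on $(A,X)$ only through $Z$ and is conditionally uncorrelated with category $j$. Taking $\kappa=\infty$ drops part (b).

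**Assumption 3.** Almost surely, $\pi_a\ge1/M$, $\nu_a\ge m_j/M$, and $M^{-1}\le T\,\mathbb E(T^{-1}\mid Z)\le M$. Also, $\mathbb E(y_k^p\mid X)\le M^{p^2}$ for all $k$ and all integers $p\ge1$.

These conditions allow zeros, log-normal tails, and arbitrarily unequal means $m_k$. As an example, suppose that given $Z$ the categories in $R$ form independent blocks of size $d$ and are independent of $(Y_j,A,X)$. Then $\lambda=O(d)$ and $\kappa=0$.

Let $\mathcal M$ be the set of laws satisfying Assumptions 1–3, and put

$$\kappa_*=\min\{\kappa,(\lambda/J)^{1/2}\},\qquad \Delta=\lambda/J+\kappa_*.$$

### 2.4 Identifiability results

We first show that the model covers sequencing counts. Let $E_k$ be a possibly random detection efficiency for category $k$.

**Result 1.** *Suppose that $V^*=(E_kV_k)_{k\le J}$ satisfies the conditions placed on $Y$ in Assumptions 1–3, with $j\notin R$ and $V^*_k\le Mm_k$ for all $k$. Given $(V,E,A,X,N)$, let $W$ be multinomial with $N$ trials and probabilities $V^*/T$, where $T=\sum_kV_k^*$. The depth $N$ is arbitrary subject to $Nm_k/T\ge1/M$ for all $k$. Then $Y=TW/N$ satisfies Assumptions 1–3 with $(\lambda,\kappa,M)$ replaced by $(C\lambda,\kappa+C/J,C)$, where $C$ depends only on $M$.*

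Expected counts therefore need not grow, and most counts may be zero.

**Result 2.** *If two laws in $\mathcal M$ induce the same law of $(W,A,X)$, their values of $\Psi_j$ differ by at most $C\Delta$, where $C$ depends only on $(\delta,M)$. If $M$ exceeds an absolute constant and $J\ge2/(1-2\delta)$, some such pair differs by at least $\Delta/18$. If only $|R|\ge\lfloor J/2\rfloor$ is required, some pair differs by $\log2$, even with $\lambda=1$ and $\kappa=0$.*

The last statement is the analogue of Proposition 1 of Wang (2023).

## 3. Estimation

### 3.1 Influence functions and efficiency

Define

$$\varphi=\sum_{a=0}^1(2a-1)\left[\log\nu_a+\frac1{\nu_a}\left\{\frac{1(A=a)}{\pi_a}(Y_j-\mu_a)+\mu_a\right\}\right],\qquad h=\sum_{a=0}^1(2a-1)\frac{1(A=a)Y_j}{\pi_a\nu_a}.\tag{1}$$

Then $\phi_j=\varphi-\Psi_j$ is the efficient influence function in the nonparametric model for $(Y_j,A,X)$. An efficient estimator in that model equals $\Psi_j+\mathbb P_n\phi_j$ up to $o_P(n^{-1/2})$, where $\mathbb P_n$ denotes the sample average (van der Vaart, 1998, Chapter 25). We call $\Psi_j+\mathbb P_n\phi_j$ the *oracle*, since it uses the unobserved scale.

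The function $h$ measures sensitivity to errors in the scale. Multiplying $Y_j$ by $1+\eta$ changes $\Psi_j$ by about $\mathbb E(h\eta)$.

### 3.2 Construction of the estimator

Let $U_k=W_k/\sum_lW_l$. Split the data into four folds of size $n'=n/4$, taking $n$ divisible by four for convenience. Choose tuning parameters $t,\Omega>0$.

**Step 1: standardize.** On fold 1, estimate $u_k(Z)=\mathbb E(U_k\mid Z)$. Put $x_k=U_k/\hat u_k(Z)$.

**Step 2: normalize.** View $p_k=(1+x_j)x_k$, $k\le J$, as points in $L_2$ of the empirical distribution of fold 2. Start with $\tilde w_k=1$ for all $k$, and repeat the following.

- Put $w_k=\tilde w_k/\sum_l\tilde w_l$ and $\bar p=\sum_kw_kp_k$.
- Find a unit vector $f$ maximizing $\sum_kw_kc_k^2$, where $c_k=\langle f,p_k-\bar p\rangle$.
- If the maximum is at most $t$, stop. Otherwise multiply each $\tilde w_k$ by $1-c_k^2/\max\{c_l^2:\tilde w_l>0\}$.

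Let $\hat G$ be $\sum_kw_kx_k$ truncated to $[1/M,M]$, and put $\tilde Y=U_j/\hat G$.

**Step 3: fit the nuisances.** On fold 3, estimate $\pi_a$, $\tilde\mu_a(X)=\mathbb E(\tilde Y\mid A=a,X)$ and $\tilde\nu_a(Z)=\mathbb E(\tilde\mu_a\mid Z)$. Define $\hat\varphi$ and $\hat h$ by substituting $(\tilde Y,\hat\pi_a,\hat\mu_a,\hat\nu_a)$ into (1).

**Step 4: remove the remaining bias.** Put $Q_k=\hat h\,(x_k/\hat G-1)$. With $I$ denoting fold 4 and $\mathrm i^2=-1$, define

$$F(\omega)=\sum_kw_k\prod_{i\in I}\left(1+\frac{\mathrm i\omega Q_{ik}}{\sqrt{n'}}\right),\qquad H(\theta)=\frac2\pi\int_0^\Omega\left(1-\frac\omega\Omega\right)\operatorname{Im}\left\{e^{-\mathrm i\omega\sqrt{n'}\theta}F(\omega)\right\}\frac{d\omega}\omega.$$

Let $\hat\beta$ be any zero of $H$, and compute $\mathbb P_I\hat\varphi-\hat\beta$, where $\mathbb P_I$ is the average over $I$.

The estimator $\hat\psi_j$ averages this quantity over the four cyclic rotations of the folds. If any step is undefined, set $\hat\psi_j=0$.

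The $k$th product in $F$ is nearly unbiased for $\exp(\mathrm i\omega\sqrt{n'}\,\mathbb EQ_k)$, whatever the distribution of $Q_k$. Hence $\hat\beta$ estimates a weighted median of the means $\mathbb EQ_k$. Apart from the regressions, the procedure needs at most $J$ eigenvector computations and a one-dimensional root search per rotation.

### 3.3 Asymptotic linearity and optimality

Write $\|\cdot\|$ for the $L_2(\mathbb P)$ norm with the training folds held fixed. The constant $L$ below is fixed, and $K$ is specified in Theorem 1.

**Assumption 4.** In each rotation:

(a) $L^{-1}\le\hat u_k/u_k\le L$ for all $k$, and $J^{-1}\sum_k\|\hat u_k/u_k-1\|^2\le t/K$;

(b) $\hat\pi_a\ge1/L$, $L^{-1}\le\hat\nu_a/\tilde\nu_a\le L$, $|\hat\mu_a|\le L\tilde\nu_a$, and

$$\|\hat\pi_a-\pi_a\|+\|(\hat\mu_a-\tilde\mu_a)/\tilde\nu_a\|+\|\hat\nu_a/\tilde\nu_a-1\|\le L\sqrt t.$$

For $t=o(n^{-1/2})$ this is the familiar $o(n^{-1/4})$ requirement of debiased machine learning (Chernozhukov et al., 2018). Every regression involved has an observed response.

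**Theorem 1.** *Fix $D>0$. There are constants $K,c,C,n_0$, depending only on $(\delta,M,L,D)$, with the following property. Let $\mathbb P\in\mathcal M$, $n\ge n_0$ and $J\le n^D$, and suppose that*

$$t\ge K(\lambda/J+n^{-3/4}),\qquad 0<\Omega\le\min\{c\sqrt{\log n},\ 1/(t\sqrt n)\}.$$

*Then, outside an event of probability at most $n^{-D-1}$, Assumption 4 implies*

$$|\hat\psi_j-\Psi_j-\mathbb P_n\phi_j|\le C\left(\frac1{\Omega\sqrt n}+\kappa_*\right).\tag{2}$$

With the largest permitted $\Omega$, the bound has order $(n\log n)^{-1/2}+t+\kappa_*$. The next theorem shows that this is optimal.

**Theorem 2.** *Let $M$ exceed an absolute constant, and let $2/(1-2\delta)\le J\le n^D$. There are $c'>0$ and $n_0$, depending only on $(\delta,D)$, such that for $n\ge n_0$ every estimator $\check\psi$ based on the observed data satisfies*

$$\sup_{\mathbb P\in\mathcal M}\mathbb P\left[|\check\psi-\Psi_j-\mathbb P_n\phi_j|\ge c'\{(n\log n)^{-1/2}+\Delta\}\right]\ge1/3.$$

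Without covariates, no condition on nuisance estimation is needed.

**Corollary 1.** *In the setting of Theorem 2 with no covariates, the smallest distance to the oracle attainable uniformly over $\mathcal M$ has exact order*

$$(n\log n)^{-1/2}+\lambda/J+\min\{\kappa,(\lambda/J)^{1/2}\}.$$

*It is attained by $\hat\psi_j$ with sample means as nuisance estimates. In particular, some estimator equals the oracle up to $o_P(n^{-1/2})$, uniformly over $\mathcal M$, if and only if $\sqrt n\,\Delta\to0$.*

For $\kappa=0$ the threshold is $J\gg\lambda\sqrt n$. With Assumption 2(b) dropped, it is $J\gg\lambda n$.

### 3.4 Uncertainty quantification

Let $\sigma_j^2=\mathbb E\phi_j^2$. Let $\hat\sigma_j^2$ be the average of $(\hat\varphi-\hat\psi_j)^2$, with each observation evaluated in the rotation that holds it out.

**Corollary 2.** *Suppose that the conditions of Theorem 1 hold for every $j$, that $\sigma_j^2\ge1/M$, and that Assumption 4 holds for all $j$ with probability tending to one. If $\sqrt n\,\Delta\to0$ and $\Omega\to\infty$, then*

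$$\max_{j\le J}\sqrt n\,|\hat\psi_j-\Psi_j-\mathbb P_n\phi_j|\overset p\to0.$$

*Each $\sqrt n(\hat\psi_j-\Psi_j)/\hat\sigma_j$ is asymptotically standard normal. For any $\epsilon>0$, the intervals $\hat\psi_j\pm\hat\sigma_j\{(2+\epsilon)(\log J)/n\}^{1/2}$ cover all the $\Psi_j$ with probability tending to one.*

The choices $t=(n\log n)^{-1/2}$ and $\Omega=(\log n)^{1/3}$ meet the tuning conditions whenever $\lambda/J=o\{(n\log n)^{-1/2}\}$. They use no knowledge of $R$, $\delta$, $\lambda$ or $\kappa$.

## 4. Discussion

Under a stable majority with $\sqrt n\,\Delta\to0$, measuring the sample scale brings no first-order gain over the nonparametric oracle. Our assumptions and those of Hopkins et al. (2025) are not nested. They allow arbitrary dependence among a fixed number of categories, while we allow an arbitrary scale.

Assumption 2 is substantive. A change shared by all categories cannot be detected. A latent factor that affects most categories and is not recorded in $Z$ can make $\lambda$ of order $J$, and Result 2 then rules out consistency over the model. A common multiplicative load is harmless if its mean, given the other variables, depends only on $Z$, because it can be absorbed into $S$.

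The term $\lambda/J$ is sharp for our model, which restricts only moments. Stronger assumptions can remove it. If a positive $Y_k$ is independent of $(Y_j,A,X)$ given $Z$ and $\mathbb E(1/Y_k\mid Z)<\infty$, then the outcome $W_j/W_k$ identifies $\Psi_j$ exactly.

Theorem 2 also shows that no method can approach the oracle, in standard-error units, faster than $(\log n)^{-1/2}$ in the worst case. Oracle-width intervals may therefore undercover in moderate samples with many weak effects. We have not studied finite-sample performance numerically. The procedure uses the bound $M$, and attaining the exact rate for large $\lambda$ uses a bound on $\lambda$.

## Supporting Information

### S1. Conventions

Constants $C$ depend only on $(\delta,M,L,D)$ and, in moment bounds, on the order $p$. They do not depend on $K\ge1$. *With high probability* means with probability at least $1-n^{-D-2}$ for large $n$. A variable has *bounded moments* if its $L_p$ norm is at most $C_p$ for every $p$. We write $|\alpha|$ for the Euclidean norm and $w(B)=\sum_{k\in B}w_k$.

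We use two published inequalities.

- **Rosenthal–Burkholder** (Burkholder, 1973). For martingale differences $\mathcal D_i$ and $p\ge2$,
$$\Big\|\sum_i\mathcal D_i\Big\|_p\le C_p\Big\|\sum_i\mathbb E(|\mathcal D_i|^2\mid\mathcal F_{i-1})\Big\|_{p/2}^{1/2}+C_p\Big(\sum_i\|\mathcal D_i\|_p^p\Big)^{1/p}.$$
- **Matrix Chernoff** (Tropp, 2012, Theorem 1.1). Consider $n'$ i.i.d. positive semidefinite $J\times J$ matrices with mean $\mathbf I$ and norm at most $B$. Their average lies between $\mathbf I/2$ and $2\mathbf I$ with probability at least $1-2Je^{-n'/(8B)}$.

Multiplying $Y$ by a positive function of $Z$ changes none of $y_k$, $\varphi$, $h$ or $\Psi_j$. We may therefore assume that $G=1/T$ satisfies

$$M^{-1}\le G\le M,\qquad \mathbb E(G\mid Z)=1,\qquad U_k=GY_k.$$

Assumption 2(a) and Cauchy–Schwarz give, for any random variable $f$,

$$\sum_{k\in R}\mathbb E(f\xi_k\mid Z)^2\le\lambda\,\mathbb E\{f^2/(1+y_j)^2\mid Z\}.\tag{3}$$

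By Jensen's inequality, the same holds without conditioning.

Suppose that Assumption 4(a) holds and $t\ge K\lambda/J$. Write

$$x_k=Gy_k\gamma_k,\qquad \gamma_k(Z)=m_k/\hat u_k.$$

Since $u_k/m_k=\mathbb E(Gy_k\mid Z)\in[1/M,M]$, we have $C^{-1}\le\gamma_k\le C$. In particular, $1+x_j$ is within a constant factor of $1+y_j$. Moreover, $u_k/m_k-1=\mathbb E(G\xi_k\mid Z)$, so

$$|\gamma_k-1|\le C|\mathbb E(G\xi_k\mid Z)|+C|\hat u_k/u_k-1|.$$

By (3),

$$J^{-1}\sum_{k\in R}\|\gamma_k-1\|^2\le C(\lambda/J+t/K)\le Ct/K.\tag{4}$$

Finally, put $d_k=(1+x_j)(x_k-G)$. Step 2 is invariant to translating its points, so it returns the same weights when applied to the $d_k$.

### S2. The normalization step

**Lemma 1.** *Let $d_1,\dots,d_J$ lie in a Hilbert space, with $J^{-1}\sum_{k\in R}\langle f,d_k\rangle^2\le2\delta^2t$ for every unit $f$. Then the iteration in Step 2 stops, and for every unit $f$,*

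$$w(R)\ge\tfrac12+\delta,\qquad \max_kw_k\le(2\delta J)^{-1},\qquad \sum_kw_k\langle f,d_k\rangle^2\le7t.$$

*Proof.* We show that $\tilde w(R)-\tilde w(R^c)\ge2\delta J$ throughout. This holds initially. While it holds, the first two conclusions follow, and so does $\sum_{k\in R}w_k\langle f,d_k\rangle^2\le\delta t$.

Consider a round that does not stop. Put $q=w(R^c)\le1/2-\delta$ and $\Sigma_B=\sum_{k\in B}w_kc_k^2$. Since $\sum_kw_kc_k=0$, decomposing $\Sigma_R$ into a variance and a squared mean gives

$$\Sigma_R\le\delta t+\frac{(\sum_{k\in R^c}w_kc_k)^2}{1-q}\le\delta t+\frac q{1-q}\Sigma_{R^c}.$$

If $\Sigma_R>\Sigma_{R^c}$, then $2\delta\Sigma_R\le\delta t$, so $\Sigma_R+\Sigma_{R^c}<t$. This contradicts the failure to stop. Hence $\Sigma_R\le\Sigma_{R^c}$, and the update removes no more weight from $R$ than from $R^c$. The invariant is preserved.

Each round sets a positive weight to zero, so the iteration stops. At that point, let $\bar d=\sum_kw_kd_k$. Averaging $\bar d=d_k-(d_k-\bar d)$ over $R$ gives

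$$|\langle f,\bar d\rangle|\le(\sqrt{\delta t}+\sqrt t)/\sqrt{w(R)}\le\sqrt{6t}.$$

Adding the weighted variance, which is at most $t$, completes the proof. ∎

Call the weights *good* if

$$w(R)\ge\tfrac12+\delta,\qquad\max_kw_k\le(2\delta J)^{-1},\qquad\Big\|\sum_k\sqrt{w_k}\,\alpha_kd_k\Big\|^2\le Ct|\alpha|^2\quad\text{for all }\alpha.\tag{5}$$

An operator and its adjoint have the same norm. So the last conclusion of Lemma 1 is the last inequality in (5), in the Hilbert space to which the lemma is applied.

**Lemma 2.** *Suppose that Assumption 4(a) holds, $t\ge K\lambda/J$, and $K$ is large enough.*

*(a) Step 2, run in $L_2(\mathbb P)$, returns good weights.*

*(b) If also $t\ge Kn^{-3/4}$ and $J\le n^D$, then Step 2, run on fold 2, returns good weights with high probability.*

*Proof.* Let $d=(d_k)_{k\le J}$ and $\Gamma=\mathbb E(dd^\top)/J$. We have

$$d_k=(1+x_j)G\{\xi_k+y_k(\gamma_k-1)\},\qquad \mathbb E\{(1+y_j)^2y_k^2\mid Z\}\le C.$$

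Assumption 2(a) and (4) give $\|\sum_{k\in R}\alpha_kd_k\|^2\le C(Jt/K)|\alpha|^2$. That is, $\|\Gamma_{RR}\|_{\rm op}\le Ct/K$. Lemma 1 now proves (a).

For (b), let $\hat\Gamma$ be the fold-2 version of $\Gamma$, and put $\tau=n^{-3/4}$. The variable $|d|^2/J$ has bounded moments. Let $d^\circ=d\,1(|d|^2/J\le n^{1/8})$, with corresponding matrix $\Gamma^\circ$. Then $\Gamma^\circ\preceq\Gamma\preceq\Gamma^\circ+\tau\mathbf I$ for large $n$. The probability that any observation is truncated is smaller than any power of $1/n$.

Apply the matrix Chernoff bound to

$$(\Gamma^\circ+\tau\mathbf I)^{-1/2}\,(d^\circ d^{\circ\top}/J+\tau\mathbf I)\,(\Gamma^\circ+\tau\mathbf I)^{-1/2},$$

which has mean $\mathbf I$ and norm at most $n^{7/8}+1$. With high probability,

$$\hat\Gamma\preceq2\Gamma+\tau\mathbf I,\qquad\Gamma\preceq2\hat\Gamma+2\tau\mathbf I.$$

The first inequality gives $\|\hat\Gamma_{RR}\|_{\rm op}\le Ct/K\le2\delta^2t$, so Lemma 1 applies on fold 2. The second bounds the last expression in (5) by $(14t+\tau/\delta)|\alpha|^2$. ∎

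### S3. The stable categories reveal the bias

Hold folds 1–3 fixed. Put $\beta=\mathbb E\hat\varphi-\Psi_j$ and $\theta_k=\mathbb EQ_k$.

**Lemma 3.** *Suppose that Assumption 4 holds, $t\ge K\lambda/J$, and the weights are good. Then $\hat\varphi$, $\varphi$ and all the $Q_k$ have bounded moments, and*

$$\|\hat\varphi-\varphi\|\le C\sqrt t,\tag{6}$$

$$\sum_{k\in R}w_k|\theta_k-\beta|\le C(t+\kappa_*),\tag{7}$$

$$\Big\|\sum_k\sqrt{w_k}\,\alpha_kQ_k\Big\|^2\le Ct|\alpha|^2\quad\text{for all }\alpha.\tag{8}$$

*Proof.* Put $\eta=G/\hat G-1$. Then $\tilde Y=Y_j(1+\eta)$ and $M^{-2}\le1+\eta\le M^2$. Take $\alpha_k=\sqrt{w_k}$ in (5). Since truncation to $[1/M,M]$ cannot increase the distance to $G$,

$$\|(1+x_j)(\hat G-G)\|+\|(1+y_j)\eta\|\le C\sqrt t.\tag{9}$$

By (9), Jensen's inequality and positivity, $\tilde\mu_a/m_j$ and $\tilde\nu_a/m_j$ are within $C\sqrt t$ in $L_2$ of $\mu_a/m_j$ and $\nu_a/m_j$. Also, $\tilde\nu_a/m_j$ is bounded above and below. Assumption 4(b) therefore gives

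$$\|\hat\pi_a-\pi_a\|+\|(\hat\mu_a-\mu_a)/m_j\|+\|(\hat\nu_a-\nu_a)/m_j\|\le C\sqrt t.$$

It also shows that $1/\hat\pi_a$, $\hat\mu_a/m_j$, $\hat\nu_a/m_j$ and $m_j/\hat\nu_a$ are bounded. Thus $|\hat\varphi|+|\varphi|\le C(1+y_j)$ and $|Q_k|\le Cy_j(1+y_k)$, which gives the moment bounds.

*Proof of (6).* Let $\hat\varphi_0$ and $\hat h_0$ be $\hat\varphi$ and $\hat h$ with $Y_j$ in place of $\tilde Y$. Then

$$\hat\varphi=\hat\varphi_0+\hat h_0\eta,\qquad\hat h=\hat h_0(1+\eta),\qquad|\hat h_0|\le Cy_j.$$

The nuisance errors are functions of $X$, and $\mathbb E(y_j^2\mid X)\le C$. Hence $\|\hat\varphi_0-\varphi\|+\|\hat h_0-h\|\le C\sqrt t$. With (9), this proves (6).

*Proof of (7).* Conditioning first on $X$ and then on $Z$ gives

$$\mathbb E\hat\varphi_0-\Psi_j=\sum_a(2a-1)\,\mathbb E\left\{\log\frac{\hat\nu_a}{\nu_a}+\frac{\nu_a}{\hat\nu_a}-1+\frac{(\pi_a-\hat\pi_a)(\mu_a-\hat\mu_a)}{\hat\pi_a\hat\nu_a}\right\}=O(t).$$

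By (9), $|\mathbb E(\hat h_0\eta^2)|\le Ct$. Therefore $\beta=\mathbb E(\hat h\eta)+O(t)$.

Put $h^+=\hat h(1+\eta)$, so that $|h^+|\le Cy_j$ and $\|h^+-h\|\le C\sqrt t$. Since $x_k/\hat G=(1+\eta)y_k\gamma_k$,

$$Q_k=\hat h\eta+h\xi_k+(h^+-h)\xi_k+h^+(1+\xi_k)(\gamma_k-1).$$

We bound the means of the last three terms on average over $R$.

First, Assumption 2(b) gives $|\mathbb E(h\xi_k)|\le C\kappa$, and (3) gives $\sum_{k\in R}\{\mathbb E(h\xi_k)\}^2\le C\lambda$. Together, these give $J^{-1}\sum_{k\in R}|\mathbb E(h\xi_k)|\le C\kappa_*$.

Second, (3) gives

$$J^{-1}\sum_{k\in R}|\mathbb E\{(h^+-h)\xi_k\}|\le(\lambda/J)^{1/2}\|h^+-h\|\le Ct.$$

Third, $\mathbb E(h\mid Z)=0$ and $\gamma_k$ is a function of $Z$. So the mean of the last term is at most

$$\|\gamma_k-1\|\,\{\|h^+-h\|+\|\mathbb E(h^+\xi_k\mid Z)\|\}$$

in absolute value. By (3), (4) and Cauchy–Schwarz, $J^{-1}$ times its sum over $R$ is at most $Ct$.

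Since $w_k\le(2\delta J)^{-1}$, (7) follows.

*Proof of (8).* Write

$$Q_k=\frac{\hat h}{\hat G(1+x_j)}\{d_k+(1+x_j)(G-\hat G)\}.$$

The prefactor is bounded and does not depend on $k$. Apply (5), (9) and $|\sum_k\sqrt{w_k}\alpha_k|\le|\alpha|$. ∎

By (5), (7) and Markov's inequality, there is a set $R_0\subseteq R$ with

$$w(R_0)\ge(1+\delta)/2,\qquad|\theta_k-\beta|\le C(t+\kappa_*)\quad(k\in R_0).\tag{10}$$

### S4. The deconvolved median

**Lemma 4.** *Under the conditions of Lemma 3, with $\Omega$ as in Theorem 1 and $c$ small enough, the following holds with high probability over fold 4. The function $H$ has a zero, and every zero satisfies*

$$|\hat\beta-\beta|\le C\{(\Omega\sqrt n)^{-1}+t+\kappa_*\}.$$

*Proof.* We compare $F$ with $F^*(\omega)=\sum_kw_k\exp(\mathrm i\omega\sqrt{n'}\theta_k)$ on $[0,\Omega]$.

*Bias.* Put $z_k=1+\mathrm i\omega\theta_k/\sqrt{n'}$, so that $\mathbb EF=\sum_kw_kz_k^{n'}$. We have

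$$|z_k-e^{\mathrm i\omega\theta_k/\sqrt{n'}}|\le\omega^2\theta_k^2/(2n'),\qquad1\le|z_k|^{n'}\le e^{C\omega^2}.$$

Taking $\alpha_k=\sqrt{w_k}\theta_k$ in (8) and applying Jensen's inequality gives $\sum_kw_k\theta_k^2\le Ct$. Hence

$$|\mathbb EF-F^*|\le Ct\omega^2e^{C\omega^2}.$$

*Fluctuation.* Number fold 4 as $1,\dots,n'$. The martingale differences of $F-\mathbb EF$ are

$$\mathcal D_i=\frac{\mathrm i\omega}{\sqrt{n'}}\sum_kw_kB_{ik}(Q_{ik}-\theta_k),\qquad B_{ik}=z_k^{n'-i}\prod_{l<i}\left(1+\frac{\mathrm i\omega Q_{lk}}{\sqrt{n'}}\right).$$

Fix an even $p\ge4$. Since $\omega^2\le n'$, the binomial theorem gives $\mathbb E(1+\omega^2Q_k^2/n')^{p/2}\le1+C\omega^2/n'$. Therefore

$$\|B_{ik}\|_p\le e^{C\omega^2},\qquad\|\mathcal D_i\|_p\le C\omega n^{-1/2}e^{C\omega^2}.$$

Applying (8) to real and imaginary parts gives

$$\mathbb E(|\mathcal D_i|^2\mid\mathcal F_{i-1})\le\frac{Ct\omega^2}{n'}\sum_kw_k|B_{ik}|^2.$$

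The Rosenthal–Burkholder inequality and the bias bound now yield

$$\|F(\omega)-F^*(\omega)\|_p\le C\omega e^{C\omega^2}(\sqrt t+n^{-1/4}+t\omega).$$

We have $\Omega t\le n^{-1/2}$, and so $\Omega\sqrt t\le\sqrt\Omega\,n^{-1/4}$. Also, $e^{C\Omega^2}\le n^{Cc^2}$. For small enough $c$,

$$\left\|\int_0^\Omega|F-F^*|\,\frac{d\omega}\omega\right\|_p\le Cn^{-1/5}.$$

Choose $p>5(D+2)$, and then choose $c$. With high probability, the integral is at most $\delta/2$.

*Inversion.* Let $H^*$ be $H$ with $F^*$ in place of $F$. On the event just described, $\sup_\theta|H-H^*|<\delta/2$. Direct integration gives

$$H^*(\theta)=\sum_kw_k\,\varsigma\{\Omega\sqrt{n'}(\theta_k-\theta)\},$$

where

$$\varsigma(v)=\frac2\pi\int_0^1(1-u)\frac{\sin uv}u\,du=\frac2\pi\int_0^v\frac{1-\cos u}{u^2}\,du.$$

The function $\varsigma$ is odd and increasing, with $|\varsigma|\le1$ and $1-\varsigma(v)\le4/(\pi v)$ for $v>0$.

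If $\theta\le\min_{k\in R_0}\theta_k-3/(\delta\Omega\sqrt{n'})$, then (10) gives

$$H^*(\theta)\ge2w(R_0)-1-\frac{4\delta}{3\pi}>\frac\delta2.$$

Thus $H(\theta)>0$. Symmetrically, $H(\theta)<0$ if $\theta\ge\max_{k\in R_0}\theta_k+3/(\delta\Omega\sqrt{n'})$. Continuity of $H$ and (10) finish the proof. ∎

### S5. Proofs of Theorem 1 and its corollaries

*Proof of Theorem 1.* In each rotation,

$$\mathbb P_I\hat\varphi-\hat\beta=\mathbb P_I\varphi+(\mathbb P_I-\mathbb E)(\hat\varphi-\varphi)+(\beta-\hat\beta).$$

Given fold 1 and Assumption 4(a), the weights are good with high probability by Lemma 2. Now condition on folds 1–3, with good weights and Assumption 4 holding in this rotation.

By (6) and the Rosenthal–Burkholder inequality, for $p\ge8$ the middle term has $L_p$ norm at most

$$C(\sqrt{t/n}+n^{1/p-1})\le Ctn^{-1/8}.$$

It is therefore at most $t$ with high probability. Lemma 4 bounds the last term.

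The four averages $\mathbb P_I\varphi$ have mean $\Psi_j+\mathbb P_n\phi_j$, and $t\le1/(\Omega\sqrt n)$. A union bound over the rotations proves (2). ∎

*Proof of Corollary 1.* The variables $U_k/u_k$, $1(A=a)$ and $1(A=a)\tilde Y/\tilde\nu_a$ have bounded moments. By the Rosenthal–Burkholder inequality, the relevant fold averages are all within $n^{-2/5}$ of their means with high probability.

Take $L=2M$ and $t=K(\lambda/J+n^{-3/4})$. Since $n^{-4/5}=o(n^{-3/4})$, Assumption 4 holds with high probability. Apply Theorem 1 with the largest permitted $\Omega$, and apply Theorem 2 for the converse. ∎

*Proof of Corollary 2.* The first assertion follows from (2) and a union bound over $J\le n^D$ categories.

Bounded moments and (6) show that $\mathbb P_n(\hat\varphi-\varphi)^2$, $\mathbb P_n\phi_j$ and $\mathbb P_n\phi_j^2-\sigma_j^2$ tend to zero in probability, uniformly in $j$. Hence $\max_j|\hat\sigma_j/\sigma_j-1|\to0$ in probability. Lyapunov's theorem gives normality.

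For simultaneous coverage, truncate $\phi_j$ at $\pm n^{1/8}$. With probability tending to one this alters no observation for any $j$, and it changes each mean by $o(1/n)$. By Bernstein's inequality, each truncated average exceeds $\sigma_j\{(2+\epsilon/2)(\log J)/n\}^{1/2}$ in absolute value with probability at most $2J^{-1-\epsilon/5}$, for large $n$. Since $\Delta\to0$ forces $J\to\infty$, a union bound completes the proof. ∎

### S6. Proofs of the identifiability results

*Proof of Result 1.* Condition on $(V,E,A,X,N)$. Put $v_k=V_k^*/m_k\le M$ and $\ell_k=Nm_k/T\ge1/M$. Then $y_k=W_k/\ell_k$ has conditional mean $v_k$, and $\sum_kY_k=T$.

A binomial variable with mean $b$ has $p$th moment at most $(b+p)^p$. So the $p$th conditional moment of $y_k$ is at most $(M+pM)^p$. This verifies Assumptions 1 and 3.

For $k\ne j$, the conditional mean of $y_j\xi_k$ is $v_j(v_k-1)-v_jv_k/N$. Summing $\ell_k\ge1/M$ over $k$ gives $N\ge J/M^3$. Thus Assumption 2(b) holds with $\kappa+C/J$.

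For $|\alpha|=1$, the variable $\zeta=\sum_{k\in R}\alpha_k(y_k-v_k)$ is a sum of $N$ independent centered terms, one per read. Their variances sum to at most $\sum_k\alpha_k^2v_k/\ell_k\le M^2$. Their fourth moments sum to at most $16\sum_k\alpha_k^4v_k/\ell_k^3\le16M^4$.

The conditional means of $\zeta^4$, $(1+y_j)^2\zeta^2$ and $(1+y_j)^2$ are therefore bounded. Writing $\xi_k=(v_k-1)+(y_k-v_k)$ gives Assumption 2(a) with $C(\lambda+1)\le 2C\lambda$. ∎

*Proof of Result 2.* For the upper bound, run Steps 1–3 on the population. Use the exact regressions, the space $L_2(\mathbb P)$, and $t=K\lambda/J$. Assumption 4 holds with $L=M^7$.

Subtract a $w$-weighted median of the $\theta_k$ from $\mathbb E\hat\varphi$. The resulting number can be computed from the observed law alone. By Lemma 2(a), Lemma 3 and (10), it is within $C\Delta$ of $\Psi_j$ for every compatible law in $\mathcal M$.

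In the constructions below, $V=Y$, $A$ is a fair coin, $\varepsilon$ is an independent fair sign, and $X$ is independent of everything. Put $\zeta=sA\varepsilon$. In the first two pairs, $R$ contains every category except $j$. Assumption 3 holds in all cases once $M$ exceeds an absolute constant.

**First pair.** Let $s^2=\lambda/(4J)$, $W_j=1$, and $W_k=1+\zeta$ for $k\ne j$.

- Under $Y=W$, we have $\xi_k=\zeta$ on $R$. Assumption 2 holds with constants $2Js^2\le\lambda$ and $0$, and $\Psi_j=0$.
- Under $Y=W/(1+\zeta)$, we have $\xi_k=0$ on $R$, and $\Psi_j=-\log(1-s^2)\ge\lambda/(4J)$.

**Second pair.** Let $s=\kappa_*/3$, $W_j=1+A\varepsilon/2$, and $W_k=1$ for $k\ne j$.

- Under $Y=W$, we have $\xi_k=0$ on $R$, and $\Psi_j=0$.
- Under $Y=(1+\zeta)W$, we have $\xi_k=\zeta$ on $R$, $y_j\le9/4$, and $|\mathbb E(y_j\zeta\mid A)|\le s(1/2+s)\le s$. Assumption 2 holds with constants $6Js^2\le\lambda$ and $s\le\kappa$. Here $\Psi_j=\log(1+s/2)\ge\kappa_*/9$.

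One of these two gaps is at least $\Delta/18$.

**Third pair.** Let $W_k=1$ on $\lfloor J/2\rfloor$ categories including $j$, and let $W_k=2^A$ on the rest. Under $Y=W$ the first group is constant and $\Psi_j=0$. Under $Y=2^{-A}W$ the second group is constant and $\Psi_j=-\log2$. ∎

### S7. Proof of Theorem 2

It suffices to treat whichever of $\lambda/J$, $\kappa_*$ and $(n\log n)^{-1/2}$ is largest.

In the first two cases, use the corresponding pair from Section S6, coupled to have the same observed data. The two influence functions have mean zero and differ by at most $Cs$. Their sample averages therefore differ by $O_P(s/\sqrt n)$.

This is negligible relative to the gap in $\Psi_j$. The gap has order $s$ for the second pair, and order $s^2\gtrsim(n\log n)^{-1/2}$ for the first. So the two oracles differ by at least half the gap with probability tending to one. Any estimator misses one of them by a quarter of the gap with probability at least $1/2-o(1)$.

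In the third case, $J\ge(n\log n)^{1/2}\to\infty$. We construct two priors on $\mathcal M$, following the Fourier method of Cai & Jin (2010).

*The priors.* Let $\varrho$ be a real Schwartz function whose Fourier transform equals one on $[-1,1]$. Put

$$B^2=4(D+1)\log n,\qquad\epsilon=c_0/B,\qquad\varrho_B(x)=B\varrho(Bx),\qquad g(x)=\varrho_B(x)-\varrho_B(x-\epsilon).$$

The positive and negative parts $g_+$ and $g_-$ have a common mass $b\le c_0\|\varrho'\|_1/2$. Choose $c_0\le1$ so small that $1/(1+b)\ge3/4+\delta/2$, which exceeds $1/2+\delta$. Writing $[x]$ for a point mass, define

$$\Lambda_0=\frac{[0]+g_-}{1+b},\qquad\Lambda_1=\frac{[\epsilon]+g_+}{1+b}.$$

Then $(1+b)(\Lambda_0-\Lambda_1)=([0]-[\epsilon])*([0]-\varrho_B)$.

Let $\mathsf n$ be the standard normal density and $f=\mathsf n-\varrho_B*\mathsf n$. The Fourier transform $\hat f$ vanishes on $[-B,B]$, and $|\hat f|+|\hat f'|\le C(1+|\omega|)e^{-\omega^2/2}$. By Cauchy–Schwarz and Plancherel's theorem,

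$$\|(\Lambda_0-\Lambda_1)*\mathsf n\|_1\le2\|f\|_1\le C(\|\hat f\|_2+\|\hat f'\|_2)\le Ce^{-B^2/4}=Cn^{-D-1}.\tag{11}$$

*The data.* Under hypothesis $r\in\{0,1\}$, draw $\vartheta_k\sim\Lambda_r$ independently for $k\ne j$, once for the whole sample. Let $A$ be a fair coin, and let $X$ be independent of everything. In each observation, draw independent standard normals $\varepsilon_k$ and set

$$W_j=1,\qquad W_k=\frac1{nJ}\exp\left\{\frac14\left(\frac{A\vartheta_k}{\sqrt n}+\varepsilon_k\right)\right\},\qquad V=Y=W\exp\left(-\frac{r\epsilon A}{4\sqrt n}\right).$$

Condition on the exposures, and let $n_1$ be the number exposed. If $n_1=0$, the data do not depend on $r$. Otherwise, column $k$ has a sufficient statistic distributed as $N(\vartheta_k,n/n_1)$, which is $N(\vartheta_k,1)$ plus independent noise. By (11), the two mixture laws of the data are at total variation distance at most $CJn^{-D-1}=o(1)$.

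*Membership in $\mathcal M$.* Truncate each $\varepsilon_k$ to $[-\log n,\log n]$. Condition each prior on the event that all $|\vartheta_k|\le\sqrt n$ and that $R=\{k\ne j:\vartheta_k=r\epsilon\}$ has at least $(1/2+\delta)J$ elements. Gaussian tails, Schwartz tails and the law of large numbers show that these changes cost $o(1)$ in total variation.

Now $1\le\sum_kW_k\le2$, and Assumption 3 holds with an absolute constant $M$. The categories in $R$ are independent of each other and of $(Y_j,A,X)$. Their standardized variances converge to $e^{1/16}-1<1/9$, and $y_j\le2$. So Assumption 2 holds with $\lambda=1$ and $\kappa=0$ for large $n$.

Finally, $\phi_j=0$ because $Y_j$ is a function of $A$, and $\Psi_j=-r\epsilon/(4\sqrt n)$. The two oracles thus differ by $c_0/(4B\sqrt n)$, while the data distributions are asymptotically indistinguishable. Every estimator errs by at least half this amount, under one of the priors, with probability at least $1/2-o(1)$. Since $B\asymp\sqrt{\log n}$, the theorem follows. ∎
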